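\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\cyc}{\sum_{\rm cyc}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The 3-Lie CYBE without skew-symmetry]{Bialgebras and the classical Yang-Baxter equation for 3-Lie algebras without skew-symmetry}
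\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Guo and Sheng proved that a skew-symmetric solution of the 3-Lie classical Yang-Baxter equation gives a local cocycle 3-Lie bialgebra. This paper removes the hypothesis of skew-symmetry. Their comultiplication is extended to arbitrary $2$-tensors, and the tensors for which it defines a bialgebra are characterized. Every solution of the equation gives a bialgebra on the subalgebra that supports it, and symmetric solutions give double construction bialgebras. For complex semisimple 3-Lie algebras the converse is proved: every coboundary local cocycle bialgebra comes from a solution. Moreover, all solutions in these algebras are determined, with no assumption on their symmetric parts.
\end{abstract}

\subjclass[2020]{17A42, 17B62, 17B38, 16T25}
\keywords{3-Lie algebra, 3-Lie bialgebra, classical Yang-Baxter equation, Manin triple, local cocycle}
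\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lie bialgebras and the classical Yang-Baxter equation}
For Lie algebras, skew-symmetric solutions of the classical Yang-Baxter equation (CYBE) form only a part of the theory. A solution with invariant symmetric part also gives a Lie bialgebra \cite{D}, and any solution is of this kind in a suitable subalgebra \cite{RS,EK}. In a simple Lie algebra, the solutions with nonzero invariant symmetric part were classified by Belavin and Drinfeld \cite{BD}. The skew-symmetric ones correspond to subalgebras with a nondegenerate $2$-cocycle \cite{St}.

\subsection{3-Lie bialgebras}
Bai, Guo and Sheng \cite{BGS} introduced local cocycle and double construction 3-Lie bialgebras, together with the {\bf 3-Lie CYBE} $[[r,r,r]]=0$. Here $r=\sum_i x_i\ot y_i\in A\ot A$ for a 3-Lie algebra $A$, and
\begin{equation}\label{eq:rrr}
\begin{split}
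[[r,r,r]]=\sum_{i,j,k}\big(&[x_i,x_j,x_k]\ot y_i\ot y_j\ot y_k+x_i\ot[y_i,x_j,x_k]\ot y_j\ot y_k\\
&+x_i\ot x_j\ot[y_i,y_j,x_k]\ot y_k+x_i\ot x_j\ot x_k\ot[y_i,y_j,y_k]\big).
\end{split}
\end{equation}
By \cite[Theorem 3.10]{BGS}, a \emph{skew-symmetric} solution gives a local cocycle 3-Lie bialgebra. In \cite[Remark 4.17]{BGS} they ask for an algebraic equation on $r$ that leads to double construction bialgebras.

Du, Bai and Guo \cite{DBG} found the skew-symmetric solutions and the double construction bialgebras in dimensions $3$ and $4$. Hou, Sheng and Tang \cite{HST} showed that twisting by a skew-symmetric solution gives a twilled 3-Lie algebra, and explained why this does not yield a double construction bialgebra. Both kinds of bialgebras were extended to $n$-Lie algebras in \cite{CKLY}. We know of no earlier treatment of solutions that are not skew-symmetric, and of no classification beyond dimension $4$.

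\subsection{The results}
We keep the equation and the notions of bialgebra from \cite{BGS}. To an arbitrary $r$ we attach the comultiplication
\begin{equation}\label{eq:Delta}
\Delta_r(x)=-\sum_{i,j}\big([x,x_i,x_j]\ot y_i\ot y_j+x_i\ot[x,y_i,x_j]\ot y_j+x_i\ot x_j\ot[x,y_i,y_j]\big).
\end{equation}
For skew-symmetric $r$, its three summands are the maps $\Delta_1,\Delta_2,\Delta_3$ of \cite{BGS}. For other $r$ the last two differ from those of \cite{BGS}, and Example~\ref{ex:sharp} shows that a change is necessary.

\subsubsection{Arbitrary 3-Lie algebras}
Theorem~\ref{thm:crit} gives a necessary and sufficient condition for $(A,\Delta_r)$ to be a local cocycle 3-Lie bialgebra. Let $A_r$ be the smallest subspace with $r\in A_r\ot A_r$. Theorem~\ref{thm:sol} shows that for \emph{every} solution $r$, the space $A_r$ is a subalgebra and $(A_r,\Delta_r)$ is such a bialgebra. It also says exactly when $(A,\Delta_r)$ is one. Symmetric solutions give double construction bialgebras (Corollary~\ref{cor:sym}), so the 3-Lie CYBE itself is an equation of the kind asked for in \cite{BGS}.

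\subsubsection{The converse for semisimple 3-Lie algebras}
Let $A$ be complex and semisimple. If $(A,\Delta_r)$ is a local cocycle 3-Lie bialgebra, then $\Delta_r=\Delta_{r'}$ for a solution $r'$, and $r'=r$ when $r$ is skew-symmetric (Theorem~\ref{thm:conv}). Thus the sufficient condition of \cite[Theorem 3.10]{BGS} is also necessary for these algebras. It is not necessary in general.

\subsubsection{All solutions in semisimple 3-Lie algebras}
Theorem~\ref{thm:class} lists all solutions in a complex semisimple 3-Lie algebra. Each is a sum of explicit blocks and of a solution in a solvable subalgebra, and the latter is described by linear algebra. The list is exhaustive, although a solution may occur in it more than once. The use of Lagrangian subalgebras of a double is borrowed from the Lie case \cite{BD,De}, and the blocks are modelled on the polyuble $r$-matrices of \cite{LM}.

All spaces are finite-dimensional over a field of characteristic zero. The field is $\CC$ whenever semisimple algebras are discussed.

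\section{Some preliminary results}

In this section we fix the terminology and collect some facts on the simple 3-Lie algebra.

A {\bf 3-Lie algebra} \cite{F} is a space $A$ with a skew-symmetric trilinear bracket for which every $\ad_{x,y}=[x,y,\cdot]$ is a derivation. Put $\langle\ad^*_{x,y}\xi,z\rangle=-\langle\xi,[x,y,z]\rangle$. Both $\rho=\ad$ and $\rho=\ad^*$ are representations \cite[Section 2]{BGS}, that is,
\begin{align}
[\rho_{x_1,x_2},\rho_{x_3,x_4}]&=\rho_{[x_1,x_2,x_3],x_4}+\rho_{x_3,[x_1,x_2,x_4]},\label{eq:rep1}\\
\rho_{[x_1,x_2,x_3],x_4}&=\cyc\rho_{x_1,x_2}\rho_{x_3,x_4},\label{eq:rep2}
\end{align}
where the sum is cyclic in $x_1,x_2,x_3$. The maps $\ad_{x,y}$ act on tensors by the Leibniz rule, and a tensor killed by all of them is {\bf invariant}. Solvability refers to the series $A\supset[A,A,A]\supset\cdots$, and $A$ is {\bf perfect} if $[A,A,A]=A$.

\begin{lem}\label{lem:FI}
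A skew-symmetric trilinear bracket is a 3-Lie bracket if and only if
\begin{equation}\label{eq:FI}
\sum_{i=1}^4(-1)^i[[x_1,\dots,\widehat{x_i},\dots,x_4],x_i,x_5]=0.
\end{equation}
\end{lem}
\begin{proof}
Necessity is \cite[Proposition 2.2(a)]{BGS}. For the converse, let $T_{ij}=\operatorname{sgn}(klmij)[[x_k,x_l,x_m],x_i,x_j]$, where $\{i,j,k,l,m\}=\{1,\dots,5\}$. Then $T_{ij}=T_{ji}$, and Eq.~\eqref{eq:FI} says that all $N_j=\sum_{i\ne j}T_{ij}$ vanish. Hence
$2(T_{34}+T_{35}+T_{45}-T_{12})=N_3+N_4+N_5-N_1-N_2=0$. This says that $\ad_{x_1,x_2}$ is a derivation.
\end{proof}

A linear map $f$ from $A$ to a representation $\rho$ is a {\bf $1$-cocycle} if $f[x,y,z]=\cyc\rho_{x,y}f(z)$.

\begin{defi}[\cite{BGS}]
Let $\Delta:A\to\ot^3A$ be a linear map whose dual is a 3-Lie bracket on $A^*$.
\begin{enumerate}
\item $(A,\Delta)$ is a {\bf local cocycle 3-Lie bialgebra} if $\Delta$ is a sum of $1$-cocycles for $\ad\ot1\ot1$, $1\ot\ad\ot1$ and $1\ot1\ot\ad$.
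\item $(A,\Delta)$ is a {\bf double construction 3-Lie bialgebra} if $\Delta$ is a $1$-cocycle for $1\ot1\ot\ad$ and commutes with the action of every $\ad_{x,y}$.
\end{enumerate}
\end{defi}

Let $V=\CC^4$, with standard basis $e_i$, bilinear form $(\cdot,\cdot)$ and determinant $\vol$. Define a bracket by $([x,y,z],w)=\vol(x,y,z,w)$. Every finite-dimensional simple complex 3-Lie algebra is isomorphic to $V$ \cite{L}. So a {\bf semisimple} algebra, that is, a direct sum of simple ideals, is a direct sum of copies of $V$. We identify it with its dual by $(\cdot,\cdot)$, so that $\ad^*=\ad$.

The map $\ad:\wedge^2V\to\so(V)\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is bijective. The invariants in $V\ot V$ are the multiples of $t=\sum e_i\ot e_i$, and $\wedge^mV$ has no nonzero invariants for $m=1,2,3$. The bracket of a basis of a hyperplane $x^\perp$ is a nonzero multiple of $x$. Hence the proper subalgebras of $V$ are the subspaces of dimension at most $2$ and the hyperplanes $x^\perp$ with $(x,x)=0$. All of these are solvable.

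\begin{lem}\label{lem:so}
For $0\ne v\in V$ put $\mathfrak s_v=\{\ad_{v,w}\mid w\in V\}$.
\begin{enumerate}
\item If $v,v'$ are independent, then a vector of a finite-dimensional $\so(V)$-module that is killed by $\mathfrak s_v$ and $\mathfrak s_{v'}$ is invariant.
\item If $b\in\so(V)$ anticommutes with $\mathfrak s_v$, then $b=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $\dim(\mathfrak s_v+\mathfrak s_{v'})=5$, the annihilator of the vector meets each $\mathfrak{sl}_2$ in dimension at least $2$. So it contains a Borel subalgebra of $\so(V)$, and the vector is a highest weight vector of weight zero.

(b) Taking traces shows that $b$ is orthogonal to $\mathfrak s_v$ under the trace form. This orthogonal space has dimension $3$, so it consists of the maps $x\mapsto(p,x)v-(v,x)p$ with $p\in V$. For such $b$ and $X\in\mathfrak s_v$ we have $(Xb+bX)x=-(v,x)Xp-(Xp,x)v$. Thus $Xp=0$ for all $X\in\mathfrak s_v$, so $p\in\CC v$ and $b=0$.
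\end{proof}

\section{Coboundary 3-Lie bialgebras without skew-symmetry}

In Section 3.1 we put $\Delta_r$ and $[[r,r,r]]$ in operator form. In Section 3.2 we build an auxiliary 3-Lie algebra and deduce the criterion for $\Delta_r$ to define a bialgebra. In Section 3.3 we apply it to solutions of the 3-Lie CYBE.

\subsection{Operator forms}
We regard a tensor $\sum u_i\ot v_i$ as the map $A^*\to A$, $\xi\mapsto\sum\langle\xi,v_i\rangle u_i$. Put
\[
r_+=r,\qquad r_-=-\sum_i y_i\ot x_i,\qquad s=r_+-r_-,\qquad a=\tfrac12(r_++r_-).
\]
Then $s$ is symmetric, $a$ is skew-symmetric and $r_\pm=a\pm\frac12s$. The {\bf support} of $r$ is $A_r=\im r_++\im r_-$. Its annihilator is $\ker r_+\cap\ker r_-$.

Each $\ad_{u,v}$ is a derivation, so the three summands of $\Delta_r$ are $1$-cocycles of the three required types. The dual of $\Delta_r$ is
\begin{equation}\label{eq:br}
[\xi,\eta,\gamma]_r=\ad^*_{r_+\eta,r_+\gamma}\xi+\ad^*_{r_+\gamma,r_-\xi}\eta+\ad^*_{r_-\xi,r_-\eta}\gamma .
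\end{equation}
Write $C=C(r)$ for $[[r,r,r]]$, regarded as a $4$-linear form on $A^*$. By Eq.~\eqref{eq:rrr},
\begin{equation}\label{eq:C}
\begin{split}
C(\xi,\eta,\gamma,\kappa)={}&\langle\xi,[r_+\eta,r_+\gamma,r_+\kappa]\rangle-\langle\eta,[r_-\xi,r_+\gamma,r_+\kappa]\rangle\\
&+\langle\gamma,[r_-\xi,r_-\eta,r_+\kappa]\rangle-\langle\kappa,[r_-\xi,r_-\eta,r_-\gamma]\rangle .
\end{split}
\end{equation}
The first three terms add up to $-\langle[\xi,\eta,\gamma]_r,r_+\kappa\rangle$. Therefore $C(\xi,\eta,\gamma,\kappa)=\langle\kappa,\Omega(\xi,\eta,\gamma)\rangle$, where
\begin{equation}\label{eq:Om}
\Omega(\xi,\eta,\gamma)=r_-[\xi,\eta,\gamma]_r-[r_-\xi,r_-\eta,r_-\gamma].
\end{equation}
We have $(\ad_{x,y}s)(\xi,\eta)=\langle\xi,[x,y,s\eta]\rangle+\langle\eta,[x,y,s\xi]\rangle$. Symmetrizing Eq.~\eqref{eq:C} in adjacent arguments gives
\begin{equation}\label{eq:symC}
\begin{split}
C(\xi,\eta,\gamma,\kappa)+C(\eta,\xi,\gamma,\kappa)&=(\ad_{r_+\gamma,r_+\kappa}s)(\xi,\eta),\\
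C(\xi,\eta,\gamma,\kappa)+C(\xi,\gamma,\eta,\kappa)&=(\ad_{r_-\xi,r_+\kappa}s)(\eta,\gamma),\\
C(\xi,\eta,\gamma,\kappa)+C(\xi,\eta,\kappa,\gamma)&=(\ad_{r_-\xi,r_-\eta}s)(\gamma,\kappa).
\end{split}
\end{equation}
Let $\g=\{x\in A\mid\ad_{x,y}s=0\text{ for all }y\in A\}$. It is a subalgebra by Eq.~\eqref{eq:rep1}. For $x\in\g$ and $y\in A$, the formula for $\ad_{x,y}s$ gives
\begin{equation}\label{eq:inv}
s\ad^*_{x,y}=\ad_{x,y}s\ \text{ as maps }A^*\to A,\qquad \ad^*_{x,s\eta}\gamma=-\ad^*_{x,s\gamma}\eta .
\end{equation}

\begin{lem}\label{lem:skew}
The bracket $[\cdot,\cdot,\cdot]_r$ is skew-symmetric if and only if
\begin{equation}\label{eq:I}
\ad_{x,y}s=0,\quad\forall x\in A_r,\ y\in A.
\end{equation}
In this case $C$ is alternating and
\begin{equation}\label{eq:as}
[\xi,\eta,\gamma]_r=\cyc\ad^*_{a\xi,a\eta}\gamma+\tfrac14\ad^*_{s\xi,s\eta}\gamma .
\end{equation}
\end{lem}
\begin{proof}
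Eq.~\eqref{eq:br} gives
\begin{align*}
\langle[\xi,\eta,\gamma]_r+[\eta,\xi,\gamma]_r,y\rangle&=-(\ad_{r_+\gamma,y}s)(\xi,\eta),\\
\langle[\xi,\eta,\gamma]_r+[\xi,\gamma,\eta]_r,y\rangle&=(\ad_{r_-\xi,y}s)(\eta,\gamma).
\end{align*}
This proves the first claim. The second follows from Eq.~\eqref{eq:symC}. For the third, insert $r_\pm=a\pm\frac12s$ in Eq.~\eqref{eq:br}. By Eq.~\eqref{eq:inv}, the six mixed terms cancel in pairs, and the three terms quadratic in $s$ are equal up to the signs $+,-,+$.
\end{proof}

\subsection{The double and the criterion}
Assume Eq.~\eqref{eq:I}, that is, $A_r\subset\g$. Let $D=\g\oplus A^*$, and define $p:D\to\g$ by $p(x+\xi)=x+s\xi$. Extend the bracket of $\g$ to a skew-symmetric bracket on $D$ by
\[
[x,y,\gamma]=\ad^*_{x,y}\gamma,\qquad[x,\eta,\gamma]=\ad^*_{x,s\eta}\gamma,\qquad[\xi,\eta,\gamma]=\ad^*_{s\xi,s\eta}\gamma .
\]
By Eq.~\eqref{eq:inv} this is well defined, the map $p$ preserves brackets, and
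\begin{equation}\label{eq:D}
[X,Y,\gamma]=\ad^*_{pX,pY}\gamma,\quad\forall X,Y\in D,\ \gamma\in A^*.
\end{equation}

\begin{lem}
$D$ is a 3-Lie algebra.
\end{lem}
\begin{proof}
For $x,y\in\g$, the map $[x,y,\cdot]$ is a derivation of $\g$ and commutes with $p$. By Eqs.~\eqref{eq:D} and \eqref{eq:rep1} it is a derivation of $D$.

For $X\in D$ and $\eta\in A^*$ we have $[X,\eta,Z]=\theta(pZ)$, where $\theta(z)=\ad^*_{z,pX}\eta$. By Eq.~\eqref{eq:rep2}, $\theta$ is a $1$-cocycle. Hence
\[
\theta(p[Z_1,Z_2,Z_3])=\cyc\ad^*_{pZ_1,pZ_2}\theta(pZ_3)=\cyc[Z_1,Z_2,\theta(pZ_3)].
\]
So $[X,\eta,\cdot]$ is a derivation as well.
\end{proof}

Put $\iota\xi=r_-\xi+\xi\in D$, so that $p\iota=r_+$. Replacing the arguments $\iota\xi,\iota\eta,\iota\gamma$ one at a time by $r_-\xi,r_-\eta,r_-\gamma$ and using Eq.~\eqref{eq:D}, we get
\begin{equation}\label{eq:iota}
[\iota\xi,\iota\eta,\iota\gamma]=[r_-\xi,r_-\eta,r_-\gamma]+[\xi,\eta,\gamma]_r=\iota[\xi,\eta,\gamma]_r-\Omega(\xi,\eta,\gamma).
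\end{equation}
Applying $p$ gives a second expression for $\Omega$:
\begin{equation}\label{eq:Om2}
\Omega(\xi,\eta,\gamma)=r_+[\xi,\eta,\gamma]_r-[r_+\xi,r_+\eta,r_+\gamma].
\end{equation}

\begin{thm}\label{thm:crit}
Let $A$ be a 3-Lie algebra and $r\in A\ot A$. Then $(A,\Delta_r)$ is a local cocycle 3-Lie bialgebra if and only if Eq.~\eqref{eq:I} holds and
\begin{equation}\label{eq:II}
\sum_{i=1}^4(-1)^i\big(\ad^*_{\Omega_i,a\xi_i}\xi_5-\ad^*_{\Omega_i,a\xi_5}\xi_i\big)=0,\quad\forall\xi_1,\dots,\xi_5\in A^*,
\end{equation}
where $\Omega_i=\Omega(\xi_1,\dots,\widehat{\xi_i},\dots,\xi_4)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:skew} we may assume Eq.~\eqref{eq:I}. Let $\pi:D\to A^*$ be the projection along $\g$. For $w\in\g$, Eqs.~\eqref{eq:D} and \eqref{eq:inv} give
\[
\pi[w,\iota\xi,\iota\eta]=\ad^*_{w,r_+\xi}\eta-\ad^*_{w,r_-\eta}\xi=\ad^*_{w,a\xi}\eta-\ad^*_{w,a\eta}\xi .
\]
We have $\Omega_i\in\g$. Two applications of Eq.~\eqref{eq:iota} give
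\[
[[\xi_1,\xi_2,\xi_3]_r,\xi_4,\xi_5]_r=\pi[[\iota\xi_1,\iota\xi_2,\iota\xi_3],\iota\xi_4,\iota\xi_5]+\pi[\Omega_4,\iota\xi_4,\iota\xi_5].
\]
Form the alternating sum in Eq.~\eqref{eq:FI}. The first terms on the right cancel because $D$ is a 3-Lie algebra. The second terms give the left side of Eq.~\eqref{eq:II}. Now apply Lemma~\ref{lem:FI}.
\end{proof}

\subsection{Solutions of the 3-Lie CYBE}

\begin{thm}\label{thm:sol}
Let $r$ be any solution of the 3-Lie CYBE in a 3-Lie algebra $A$.
\begin{enumerate}
\item The support $A_r$ is a subalgebra, and $s$ is an invariant tensor of $A_r$.
\item $(A_r,\Delta_r)$ is a local cocycle 3-Lie bialgebra.
\item $(A,\Delta_r)$ is a local cocycle 3-Lie bialgebra if and only if Eq.~\eqref{eq:I} holds. In this case $r_\pm:A^*\to A$ are homomorphisms.
\end{enumerate}
\end{thm}
\begin{proof}
Take one argument of Eq.~\eqref{eq:C} in $\ker r_+\cap\ker r_-$. Only the term in which it is paired with a bracket survives. The four choices show that every bracket of three elements of $\im r_+\cup\im r_-$ lies in $A_r$. The invariance of $s$ follows from Eq.~\eqref{eq:symC}. This proves (a).

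Since $\Omega=0$, Item (c) follows from Theorem~\ref{thm:crit} and Eqs.~\eqref{eq:Om} and \eqref{eq:Om2}. Item (b) is Item (c) for the algebra $A_r$.
\end{proof}

For $s=0$ this recovers \cite[Theorem 3.10]{BGS}. If $s$ is invariant and invertible, then $r_-s^{-1}$ is a Rota-Baxter operator of weight $1$ in the sense of \cite{BGLW}, and $[\cdot,\cdot,\cdot]_r$ corresponds under $s$ to its derived bracket.

When $s$ is invariant, $D=A\oplus A^*$ depends only on $s$. We denote it by $D(A,s)$ and equip it with the nondegenerate symmetric form
\[
(x+\xi,y+\eta)=\langle\xi,y\rangle+\langle\eta,x\rangle+\langle\xi,s\eta\rangle .
\]
A subspace is {\bf Lagrangian} if it equals its orthogonal space. The next result gives Manin triples in the sense of \cite{BGS}, without their condition on mixed brackets. Compare \cite{HST} for $s=0$.

\begin{pro}\label{pro:Manin}
Let $s$ be symmetric and invariant. Then the form on $D(A,s)$ is invariant. The map $r\mapsto\iota(A^*)$ is a bijection from the solutions with $r_+-r_-=s$ to the Lagrangian subalgebras complementary to $A$.
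\end{pro}
\begin{proof}
For $\gamma\in A^*$ we have $(\gamma,Z)=\langle\gamma,pZ\rangle$. So $([X,Y,\gamma],Z)=-(\gamma,[X,Y,Z])$ by Eq.~\eqref{eq:D}. For $z,w\in A$, the expression $([X,Y,z],w)$ vanishes if $X,Y\in A$, and equals $-\langle\eta,[z,pX,w]\rangle$ if $Y=\eta\in A^*$. In both cases it is skew-symmetric in $z,w$. This proves invariance.

A complement to $A$ is the graph of a map $r_-:A^*\to A$. It is isotropic exactly when $r_+-r_-=s$. By Eq.~\eqref{eq:iota} it is then a subalgebra exactly when $\Omega=0$.
\end{proof}

\begin{cor}\label{cor:sym}
A symmetric tensor $r$ solves the 3-Lie CYBE if and only if $A_r$ is a subalgebra in which $r$ is invariant. In this case $(A_r,\Delta_r)$ is a double construction 3-Lie bialgebra. So is $(A,\Delta_r)$ if $r$ is invariant in $A$.
\end{cor}
\begin{proof}
Necessity is Theorem~\ref{thm:sol}(a). For the rest it suffices to treat an $r$ that is invariant in $A$. By Eq.~\eqref{eq:as}, $[\xi,\eta,\gamma]_r=\ad^*_{r\xi,r\eta}\gamma$, and so $\Omega=0$ by Eq.~\eqref{eq:inv}. The same formula shows that $\Delta_r$ equals its third summand, which is a $1$-cocycle for $1\ot1\ot\ad$. Finally $\Delta_r$ commutes with every $\ad_{x,y}$, since $r$ is invariant.
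\end{proof}

The tensor $\sum(-1)^{i+1}e_i\ot e_i$ of \cite[Example 4.22]{BGS}, written in the basis used there, is symmetric and invariant. So it does solve the 3-Lie CYBE, contrary to the comment following that example. For instance, the four terms of Eq.~\eqref{eq:rrr} contribute $1,-1,1,-1$ to the coefficient of $e_1\ot e_2\ot e_3\ot e_4$.

\section{Coboundary bialgebras on semisimple 3-Lie algebras}

In this section we prove the converse of Theorem~\ref{thm:sol} for semisimple algebras, and then show that the hypotheses of our theorems are needed.

Eq.~\eqref{eq:C} is linear in the bracket. So for a direct sum of ideals, $C$ is the sum of the forms obtained by using the bracket of one ideal at a time. We write $C_j$ for the part coming from an ideal $V_j\cong V$, and $t_{ij}\in V_i\ot V_j$ for the copy of $t$.

\begin{lem}\label{lem:det}
Let $A=V_j\oplus T$ be a direct sum of ideals, and suppose that $s\in 2c\,t_{jj}+T\ot T$. Then
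\[
2c\,C_j(\xi_1,\dots,\xi_4)=\vol\big((r_-\xi_1)_j,\dots,(r_-\xi_4)_j\big)-\vol\big((r_+\xi_1)_j,\dots,(r_+\xi_4)_j\big),
\]
where the subscript $j$ denotes the component in $V_j$. In particular, $b+ct$ is a solution in $V$ for all $b\in\wedge^2V$ and $c\in\CC$.
\end{lem}
\begin{proof}
Omit the subscripts. The $i$-th term of Eq.~\eqref{eq:C} contributes
$-\vol(r_-\xi_1,\dots,r_-\xi_{i-1},\xi_i,r_+\xi_{i+1},\dots,r_+\xi_4)$.
Since $2c\xi_i=r_+\xi_i-r_-\xi_i$ in $V_j$, the sum telescopes. By transposition, $\det(b+c)=\det(b-c)$. This gives the last claim for $c\neq0$, and then for $c=0$ by continuity.
\end{proof}

\begin{thm}\label{thm:conv}
Let $A$ be a complex semisimple 3-Lie algebra and $r\in A\ot A$. Suppose that $(A,\Delta_r)$ is a local cocycle 3-Lie bialgebra. Then $\Delta_r=\Delta_{r'}$ for a solution $r'$ of the 3-Lie CYBE with the same symmetric part. If $r$ is skew-symmetric, then $r$ itself is a solution.
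\end{thm}
\begin{proof}
Write $A=\bigoplus V_j$. By Theorem~\ref{thm:crit}, Eqs.~\eqref{eq:I} and \eqref{eq:II} hold. Call $j$ \emph{thick} if $\dim\pr_jA_r\ge2$. If $j$ is not thick, then $C_j=0$.

For thick $j$, let $T=\bigoplus_{l\ne j}V_l$. By Eq.~\eqref{eq:I} and Lemma~\ref{lem:so}(a), $s$ is $\so(V_j)$-invariant. Hence $s\in2c_jt_{jj}+T\ot T$ for some $c_j$. Let $a_j$ be the component of $a$ in $\wedge^2V_j$, and put $Y_j=\pr_j(aT)$. If $\dim Y_j=1$, then
\[
a=a_j+y\ot z-z\ot y+a_T,\qquad 0\neq y\in V_j,\quad 0\ne z\in T,\quad a_T\in\wedge^2T.
\]
Call a thick $j$ \emph{exceptional} if $\dim Y_j=1$, $a_j=0$ and $c_j\ne0$. There are no exceptional indices when $r$ is skew-symmetric.

\smallskip\noindent\emph{Step 1: removal of exceptional indices.}
Let $j$ be exceptional, and put $r'=r-y\ot z+z\ot y$. Then $\pr_lA_{r'}\subset\pr_lA_r$ for all $l$, so $r'$ satisfies Eq.~\eqref{eq:I}. We compare the two brackets by Eq.~\eqref{eq:as}. They agree on $T$, and on $V_j$ both equal $c_j^2[\cdot,\cdot,\cdot]$. Both vanish on $V_j\times V_j\times T$, because $aV_j\subset\CC z$.

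Now Eq.~\eqref{eq:FI} gives $[[V_j,V_j,V_j]_r,T,T]_r=0$, that is, $[V_j,T,T]_r=0$. Clearly $[V_j,T,T]_{r'}=0$ too. Hence $\Delta_r=\Delta_{r'}$. By induction on the number of nonzero components of $a$ in the spaces $V_i\ot V_l$, we may assume that no index is exceptional. We then prove $C=0$.

\smallskip\noindent\emph{Step 2: consequences of Eq.~\eqref{eq:II}.}
For fixed $\xi_1,\dots,\xi_4$ put
\[
K=\sum_i(-1)^i\ad_{\Omega_i,\xi_i},\qquad K'=\sum_i(-1)^i\ad_{\Omega_i,a\xi_i}.
\]
These operators are skew-symmetric and preserve every $V_l$. Eq.~\eqref{eq:II} reads $Ka=-K'$. Therefore, for thick $j$,
\begin{equation}\label{eq:K}
KY_j=0,\qquad Ka_j+a_jK=0\ \text{ on }V_j.
\end{equation}
We have $([\Omega_i,\xi_i,x],x')=-(\Omega_i,\ad_{x,x'}\xi_i)$, and $C$ is alternating. It follows that
\begin{equation}\label{eq:KC}
(Kx,x')=-\sum_iC(\xi_1,\dots,\ad_{x,x'}\xi_i,\dots,\xi_4)=(\ad_{x,x'}C)(\xi_1,\dots,\xi_4).
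\end{equation}

\smallskip\noindent\emph{Step 3: the components of $C$.}
Let $j$ be thick. Let $C^{(m)}$ be the component of $C$ in $\wedge^mV_j\ot\wedge^{4-m}T$. We claim that $C^{(m)}=0$ for $m\ge2$, and that $C^{(1)}=0$ unless $\dim Y_j=1$.

First, $C^{(4)}=C(a_j+c_jt)=0$ by Lemma~\ref{lem:det}. If $Y_j=0$, then $r\in V_j\ot V_j+T\ot T$, and the claim follows. If $\dim Y_j\ge2$, then $C$ is $\so(V_j)$-invariant by Eqs.~\eqref{eq:K}, \eqref{eq:KC} and Lemma~\ref{lem:so}(a), and the claim follows again.

Let $\dim Y_j=1$. Take two arguments of $C$ in $V_j$ and two in $T$. Each term of Eq.~\eqref{eq:C} then involves a bracket with two entries in $\CC y$ or two entries in $\CC z$. So $C^{(2)}=0$. For $\xi_1,\xi_2,\xi_3\in V_j$ and $\kappa\in T$, the last term of Eq.~\eqref{eq:C} vanishes, and
\[
C(\xi_1,\xi_2,\xi_3,\kappa)=-(\kappa,z)\,([\xi_1,\xi_2,\xi_3]_r,y)=(\kappa,z)\vol(\xi_1,\xi_2,\xi_3,v)
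\]
for a fixed $v\in V_j$. Choose $\xi_4=\kappa$ with $(\kappa,z)=1$, and put $w=[\xi_1,\xi_2,\xi_3]$. For $x,x'\in V_j$, Eq.~\eqref{eq:KC} gives
\[
(Kx,x')=\vol(\xi_1,\xi_2,\xi_3,[x,x',v])=\vol(v,w,x,x').
\]
So $K=\ad_{v,w}$ on $V_j$, and $w$ is arbitrary. Suppose that $v\ne0$. Then $a_j=0$ by Eq.~\eqref{eq:K} and Lemma~\ref{lem:so}(b). Now Eq.~\eqref{eq:as} gives $v=-c_j^2y$, so $j$ is exceptional, a contradiction. Thus $v=0$ and $C^{(3)}=0$.

\smallskip\noindent\emph{Step 4: conclusion.}
Suppose that $C(\xi_1,\dots,\xi_4)\ne0$, with each $\xi_i$ in a simple ideal. Then $C_j(\xi_1,\dots,\xi_4)\ne0$ for some $j$. This $j$ is thick, and some $\xi_i$ lies in $V_j$. By Step 3, exactly one does, and $\dim Y_j=1$. For the other three arguments, $(r_\pm\xi_l)_j$ lies in the line $Y_j$. So $C_j(\xi_1,\dots,\xi_4)=0$, a contradiction.
\end{proof}

\begin{cor}
Every double construction bialgebra on a complex semisimple 3-Lie algebra has the form $(A,\Delta_r)$ for a symmetric solution $r=\sum c_jt_{jj}$.
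\end{cor}
\begin{proof}
The comultiplication $A\to\wedge^3A$ is equivariant under $\bigoplus\so(V_l)$, so it maps $V_j$ to $\wedge^3V_j\cong V_j$. By Schur's lemma it is a multiple of $\Delta_t$ on $V_j$. Finally, $\Delta_{ct}=c^2\Delta_t$.
\end{proof}

For $A=V$ these bialgebras were determined in \cite{DBG}.

\begin{ex}\label{ex:sharp}
(a) \emph{The comultiplication of \cite{BGS} has to be modified.} Its dual is $[\xi,\eta,\gamma]'=\cyc\ad^*_{r_+\xi,r_+\eta}\gamma$. In $V$ take the solution $r=t+e_2\ot e_1-e_1\ot e_2$. Then
\[
[e_1,e_2,e_3]'=4e_4,\qquad[e_3,e_4,e_1]'=3e_2-2e_1,\qquad[e_3,e_4,e_2]'=-3e_1-2e_2 .
\]
If $[e_3,e_4,\cdot]'$ were a derivation, the first equation would give $0=-16e_4$.

(b) \emph{Eq.~\eqref{eq:I} is not automatic.} In $V$, the tensor $r=e_1\ot e_2$ is a solution, since its support is a plane. But $\ad_{e_1,e_3}s\ne0$.

(c) \emph{Semisimplicity is needed in Theorem~\ref{thm:conv}.} Let $A$ have basis $e_1,e_2,e_3,f_1,f_2,f_3,z$, with $[e_1,e_2,e_3]=z$ as the only nonzero product. Let $r=\sum(e_i\ot f_i-f_i\ot e_i)$. The values of $\Omega$ are central, so Theorem~\ref{thm:crit} gives a bialgebra. However, $\Omega(f_1^*,f_2^*,f_3^*)=-z\ne0$.
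\end{ex}

\section{All solutions in semisimple 3-Lie algebras}

Throughout this section $A$ is complex and semisimple. In Section 5.1 we describe its subalgebras and the solvable ingredients of a solution. In Section 5.2 we prove the classification.

\subsection{Subalgebras}

\begin{lem}\label{lem:sub}
Let $H$ be a subalgebra of $V_1\oplus\dots\oplus V_k\oplus F$, with $F$ solvable. Then there are disjoint sets of indices $J_1,\dots,J_q$ and a decomposition $H=S_1\oplus\dots\oplus S_q\oplus H'$ into ideals such that:
\begin{enumerate}
\item $S_\nu\subset\bigoplus_{j\in J_\nu}V_j$ projects isomorphically onto $V_j$ for each $j\in J_\nu$;
\item $H'$ is a solvable subalgebra of the sum of $F$ and the remaining $V_j$.
\end{enumerate}
\end{lem}
\begin{proof}
This is the usual Goursat argument. Let $J=\{j\mid\pr_jH=V_j\}$, and let $\bar H$ be the projection of $H$ to $\bigoplus_{j\in J}V_j$. Let $I_1,\dots,I_q$ be the distinct kernels of the maps $\bar H\to V_j$, $j\in J$. They are maximal ideals with zero intersection, and $I_\mu$ maps onto $\bar H/I_\nu$ for $\mu\ne\nu$.

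For ideals $I,I'$ we have $[I,I',\bar H]\subset I\cap I'$, and $V$ is perfect. So $S_\nu=\bigcap_{\mu\ne\nu}I_\mu$ also maps onto $\bar H/I_\nu$. Hence $\bar H=\bigoplus S_\nu$, which is perfect. The other projections of $H$ are solvable, so the derived series of $H$ stabilizes at $\bar H$. Thus $\bar H\subset H$, and the lemma follows.
\end{proof}

Solvable subalgebras of $A=\bigoplus V_j$ can be constructed as follows. Choose planes $P_j\subset V_j$ and a subspace $\h\subset\bigoplus P_j$. For some of the indices $j$, choose an isotropic vector $n_j\in P_j^\perp\setminus P_j$ in $V_j$. Then $P_j\oplus\CC n_j=n_j^\perp$, so $[h,h',n_j]=\omega_j(h,h')n_j$ for a $2$-form $\omega_j$ on $\h$ of rank at most $2$. For each nonzero $\omega$ among the $\omega_j$, choose a subspace $N_\omega$ of the span of $\{n_j\mid\omega_j=\omega\}$. Then
\begin{equation}\label{eq:Q}
Q=\h\oplus\bigoplus_\omega N_\omega
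\end{equation}
is a subalgebra. Its only nonzero products are $[h,h',n]=\omega(h,h')n$, for $h,h'\in\h$ and $n\in N_\omega$.

\begin{pro}\label{pro:solv}
Every solvable subalgebra $Q$ of $A$ has the form \eqref{eq:Q}. Let $\mathfrak z\subset\h$ be the intersection of the radicals $\rad\omega$ over all $\omega$ with $N_\omega\ne0$.
\begin{enumerate}
\item The invariant symmetric $2$-tensors of $Q$ form the space $S^2\mathfrak z+\sum_\omega N_\omega\cdot N_{-\omega}$, where the dot is the symmetric product.
\item The skew-symmetric solutions with support $Q$ are the inverses of the nondegenerate skew-symmetric forms $\varpi$ on $Q$ with
\[
\varpi(N_\omega,\rad\omega)=0,\qquad\varpi(N_\omega,N_{\omega'})=0\ \text{ whenever }\omega+\omega'\ne0 .
\]
\end{enumerate}
\end{pro}
\begin{proof}
Each $\pr_jQ$ lies in a plane $P_j$ or equals $n_j^\perp$ with $n_j$ isotropic. In the second case $[x,y,n_j]=\omega_j(x,y)n_j$ defines a nonzero $2$-form on $Q$. Choose $x,y\in Q$ such that the numbers $\omega_j(x,y)$ are nonzero, and are distinct for distinct forms. For these $j$, let $P_j$ be spanned by the components $x_j,y_j$. On $\bigoplus P_j\oplus\bigoplus\CC n_j$ the operator $\ad_{x,y}$ is diagonalizable, with kernel $\bigoplus P_j$ and eigenvalue $\omega_j(x,y)$ on $n_j$. The eigenspace decomposition of $Q$ is Eq.~\eqref{eq:Q}.

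(a) Invariance under all $\ad_{h,h'}$ means that the tensor lies in $S^2\h+\sum N_\omega\cdot N_{-\omega}$. For $n\in N_\omega$, the map $\ad_{n,h}$ kills every $N_{\omega'}$ and sends $h'$ to $\omega(h,h')n$. Invariance under these maps means that the component in $S^2\h$ has image in $\mathfrak z$.

(b) By Eq.~\eqref{eq:C}, the inverse of $\varpi$ is a solution if and only if
\[
\sum_{i=1}^4(-1)^i\varpi([x_1,\dots,\widehat{x_i},\dots,x_4],x_i)=0,
\]
as in \cite[Proposition 3.15]{BGS}. Take the arguments in the summands of Eq.~\eqref{eq:Q}. The arguments $n,h,h',h''$ give $\omega\wedge\varpi(n,\cdot)|_\h=0$. As $\omega$ has rank $2$, this says $\varpi(n,\rad\omega)=0$. The arguments $n,n',h,h'$ give $(\omega+\omega')\varpi(n,n')=0$. The other choices give no condition.
\end{proof}

By Theorem~\ref{thm:sol}(a), a skew-symmetric solution in a solvable subalgebra has a solvable subalgebra as its support. So Item (b) describes all such solutions.

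\subsection{The classification}
Let $\delta:V\to V^m=V_1\oplus\dots\oplus V_m$ be the diagonal map.

\begin{defi}
A {\bf block} is a tensor in $V^m\ot V^m$ of the form
\[
\beta=(\delta\ot\delta)(b)+c\sum_i\varepsilon_it_{ii}+c\sum_{i<j}(t_{ij}-t_{ji}),
\]
where $b\in\wedge^2V$, $c\in\CC$, $\varepsilon_i=\pm1$, and $m=1$ if $c=0$. A {\bf coupling space} of $\beta$ is either $0$ or, when $c\ne0$, a plane $\delta(\{x,y\}^\perp)$, where $x,y\in V$ are nonzero vectors with $bx=cx$ and $by=-cy$.
\end{defi}

A coupling space is an abelian subalgebra. Consider a subalgebra of $A$ of the form
\begin{equation}\label{eq:B}
B\cong V^{m_1}\oplus\dots\oplus V^{m_q}\oplus Q,\qquad Q\text{ solvable}.
\end{equation}
These are all described by Lemma~\ref{lem:sub} and Proposition~\ref{pro:solv}. Let $\beta_\nu$ be a block in $V^{m_\nu}$ with coupling space $W_\nu$, and let $\tau$ be an invariant symmetric $2$-tensor of $Q$. Put
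\begin{equation}\label{eq:normal}
r=\beta_1+\dots+\beta_q+\tau+u,\qquad u\in\wedge^2(W_1\oplus\dots\oplus W_q\oplus Q).
\end{equation}

\begin{lem}\label{lem:Cu}
For $r$ as in Eq.~\eqref{eq:normal} we have $C(r)=C(u)$.
\end{lem}
\begin{proof}
We work in $B$, and first show that each summand $V^m=V^{m_\nu}$ contributes zero to $C(r)$. If $c=0$, this is Lemma~\ref{lem:det}. Let $c\ne0$. For $\xi\in B^*$ with components $\xi_1,\dots,\xi_m$ in this summand, put
\begin{equation}\label{eq:lr}
\lambda_i\xi=(a\xi)_i+c\xi_i,\qquad\rho_i\xi=(a\xi)_i-c\xi_i .
\end{equation}
These are $(r_+\xi)_i$ and $(r_-\xi)_i$, in this order if $\varepsilon_i=1$ and in the opposite order otherwise. Let $\bar\xi=\sum\xi_i$, and let $\delta(u_\nu\xi)$ be the component of $u\xi$ in $V^m$. Then
$(a\xi)_i=b\bar\xi+u_\nu\xi+c\sum_{j>i}\xi_j-c\sum_{j<i}\xi_j$. Hence
\begin{equation}\label{eq:ends}
\rho_i=\lambda_{i+1},\qquad\lambda_1\xi=(b+c)\bar\xi+u_\nu\xi,\qquad\rho_m\xi=(b-c)\bar\xi+u_\nu\xi .
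\end{equation}
By Lemma~\ref{lem:det},
\[
2c\sum_iC_i=\sum_i(\rho_i^*\vol-\lambda_i^*\vol)=\rho_m^*\vol-\lambda_1^*\vol .
\]
If $W_\nu=0$, this vanishes because $\det(b-c)=\det(b+c)$. Otherwise $\im\lambda_1\subset x^\perp$ and $\im\rho_m\subset y^\perp$, so both terms vanish.

Thus $C(r)$ is the contribution of the bracket of $Q$, to which the blocks are irrelevant. Since each $W_\nu$ projects to a plane or to zero in every simple summand, this contribution is $C(u+\tau)$.

Finally, $[\im\tau,\im\tau,B]=0$ by Proposition~\ref{pro:solv}(a). So $[\cdot,\cdot,\cdot]_{u+\tau}=[\cdot,\cdot,\cdot]_u$ by Eq.~\eqref{eq:as}. The average of Eqs.~\eqref{eq:Om} and \eqref{eq:Om2} for $u+\tau$ is
\[
u[\xi,\eta,\gamma]_u-[u\xi,u\eta,u\gamma]-\cyc[u\xi,\tau\eta,\tau\gamma].
\]
The last sum is zero. Hence $C(u+\tau)=C(u)$.
\end{proof}

\begin{thm}\label{thm:class}
Let $A$ be a complex semisimple 3-Lie algebra. A tensor $r\in A\ot A$ solves the 3-Lie CYBE if and only if it has the form \eqref{eq:normal} for some subalgebra \eqref{eq:B}, where $u$ is a skew-symmetric solution in the solvable algebra $W_1\oplus\dots\oplus W_q\oplus Q$. The possible $Q$, $\tau$ and $u$ are given by Proposition~\ref{pro:solv}.
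\end{thm}
\begin{proof}
By Lemma~\ref{lem:Cu}, it suffices to bring a solution $r$ to the form \eqref{eq:normal}. Let $B=A_r$. By Theorem~\ref{thm:sol}(a) and Lemma~\ref{lem:sub}, we have $B\cong V_1\oplus\dots\oplus V_k\oplus Q$ with $Q$ solvable, and $s$ is invariant in $B$. So $s=\sum2c_jt_{jj}+2\tau$, with $\tau$ an invariant tensor of $Q$.

The double $D(B,s)$ is the orthogonal direct sum of the ideals $D_j=D(V_j,2c_jt)$ and $D_Q=D(Q,2\tau)$. By Proposition~\ref{pro:Manin}, it contains the Lagrangian subalgebra $L=\iota(B^*)$. The map $x+\xi\mapsto(x+s\xi,x)$ is a homomorphism $D(B,s)\to B\oplus B$. It has abelian kernel and sends $\iota\xi$ to $(r_+\xi,r_-\xi)$. Hence $D_Q$ is solvable. For $c_j\ne0$, this map identifies $D_j$ with an orthogonal sum $V_j^+\oplus V_j^-$ of two copies of $V$, with forms $\pm(\cdot,\cdot)/2c_j$.

We will use the following observation twice. Let $D'$ be a sum of some of the $D_j$, and suppose that $L\cap D'$ is Lagrangian in $D'$. Then $L=(L\cap D')\oplus(L\cap D'^\perp)$. So $r$ has no components that link these $V_j$ to the other summands of $B$.

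\smallskip\noindent\emph{Step 1: the summands with $c_j=0$.}
Let $S$ be their sum. Write $D(B,s)=E_0\oplus E_1$, where $E_0=S\ltimes S^*$ and $E_1$ is the sum of the other ideals. Let $L_i$ be the projection of $L$ to $E_i$. Since $L$ is Lagrangian, $L\cap E_i$ is the orthogonal space $L_i^\perp$ of $L_i$ in $E_i$. Consequently $L_0/L_0^\perp\cong L_1/L_1^\perp$ as 3-Lie algebras.

The maps $r_+$ and $r_-$ have the same component in $S$, and $B$ is the support of $r$. So $L_0$ projects onto $S$, and therefore $L_0^\perp\cap S^*=0$. The space $M=L_0\cap S^*$ is a submodule of $S^*$, which is a sum of nontrivial irreducible modules. Thus $[L_0,L_0,M]=M$, and $L_0$ is perfect. Moreover, $M$ embeds in $L_0/L_0^\perp$ as an abelian ideal.

By Lemma~\ref{lem:sub}, $L_1$ is the direct sum of a semisimple and a solvable ideal. So its perfect quotient $L_1/L_1^\perp$ is semisimple, and $M=0$. Hence $L_0$ is the graph of a map $\theta:S\to S^*$. By dimension, $L_0=L_0^\perp\subset L$. As $L_0$ is a subalgebra, $\theta$ is a $1$-cocycle, and so $\theta(V_j)=\theta[V_j,V_j,V_j]\subset V_j^*$.

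By the observation, each $V_j\subset S$ splits off. It carries a block with $m=1$, $c=0$ and coupling space $0$. From now on we assume that all $c_j\ne0$.

\smallskip\noindent\emph{Step 2: paths and cycles.}
Apply Lemma~\ref{lem:sub} to $L\subset\bigoplus V_j^\pm\oplus D_Q$. Each resulting ideal $S_\mu\cong V$ is Lagrangian in the sum of the $V_j^\pm$ on which it lives. So it lives on exactly two of them, and is the graph of an isomorphism between them. We say that these two are \emph{joined}. If some $V_j^\pm$ is not joined, then $L$ does not project onto it.

Regard $V_j^\pm$ as two half-edges at a vertex $j$. The connected components of the resulting graph are paths and cycles, loops included. Number the vertices of a component consecutively by $1,\dots,m$. Name the half-edges at $i$ left and right, so that the right one at $i$ is joined to the left one at $i+1$ for $i<m$. Put $\varepsilon_i=1$ if the left one is $V_i^+$, and $\varepsilon_i=-1$ otherwise.

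Change the identifications of $V_2,\dots,V_m$ with $V$ so that these $m-1$ isomorphisms become the identity. This only rescales the numbers $c_i$. Isotropy of the graphs now gives $\varepsilon_i/c_i=\varepsilon_{i+1}/c_{i+1}$. So $c_i=\varepsilon_ic$ for a single $c\ne0$. The left and right components of $\iota\xi$ at $i$ are the vectors $\lambda_i\xi$ and $\rho_i\xi$ of Eq.~\eqref{eq:lr}. Since $\rho_i=\lambda_{i+1}$,
\[
(a\xi)_i-(a\xi)_{i+1}=c(\xi_i+\xi_{i+1}),\quad\forall\xi\in B^*,\ 1\le i<m.
\]
The tensor $c\sum_{i<j}(t_{ij}-t_{ji})$ satisfies the same equations. Subtract one such tensor from $a$ for each component of the graph. The difference is skew-symmetric and has image in $\bigoplus_\nu\delta_\nu(V)\oplus Q$, where $\delta_\nu$ is the diagonal map of the $\nu$-th component. So it equals $\sum(\delta_\nu\ot\delta_\nu)(b_\nu)+u$, where
\[
b_\nu\in\wedge^2V,\qquad u\in\wedge^2\Big(\bigoplus_\nu\delta_\nu(V)\oplus Q\Big),
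\]
and $u$ has no component in any $\wedge^2\delta_\nu(V)$. Thus $r=\sum\beta_\nu+\tau+u$ for blocks $\beta_\nu$, and Eq.~\eqref{eq:ends} holds.

\smallskip\noindent\emph{Step 3: the coupling spaces.}
If the $\nu$-th component is a cycle, then $u_\nu=0$ by the observation. We take $W_\nu=0$.

If it is a path, then $\lambda_1$ and $\rho_m$ are not surjective. Choose nonzero vectors $x\perp\im\lambda_1$ and $y\perp\im\rho_m$. The vector $u_\nu\xi$ depends only on the components of $\xi$ outside the path, so it varies independently of $\bar\xi$. Hence Eq.~\eqref{eq:ends} gives
\[
b_\nu x=cx,\qquad b_\nu y=-cy,\qquad\im u_\nu\subset\{x,y\}^\perp .
\]
We take $W_\nu=\delta_\nu(\{x,y\}^\perp)$.

Now $u$ is skew-symmetric with image in $\bigoplus W_\nu\oplus Q$. So $r$ has the form \eqref{eq:normal}.
\end{proof}

Theorems~\ref{thm:sol}, \ref{thm:conv} and \ref{thm:class} together determine all local cocycle bialgebras $(A,\Delta_r)$ on a complex semisimple $A$. They are given by the tensors of Theorem~\ref{thm:class} that satisfy Eq.~\eqref{eq:I}. We close with the simple case, whose skew-symmetric part is in \cite{DBG}.

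\begin{ex}
The solutions in $V$ are the tensors $b+ct$ with $b\in\wedge^2V$ and $c\in\CC$, together with all tensors in $P\ot P$ for planes $P\subset V$. Indeed, these are solutions. A solution with support $V$ has invariant symmetric part. A solution supported on a hyperplane $n^\perp$ is skew-symmetric by Proposition~\ref{pro:solv}(a), since there is a single weight $\omega$ and $\mathfrak z=0$.
\end{ex}

\end{document}
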